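\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
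\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Local Indefinite Forms]{The Second Representation Theorem\\ for Local Indefinite Quadratic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the square root problem for closed sign-indefinite forms of differential operators on the Sobolev spaces of $\R^n$. The order $m$ is arbitrary, the coefficients may be matrices of distributions, and no coercivity is assumed. The second representation theorem is shown to be equivalent to a resolvent bound and, for $n>m$, to an interpolation inequality. It holds without any further condition for first order systems in dimension $n\ge2$, in particular for Dirac operators with form-bounded potentials. For even $m$ we determine exactly in which dimensions and for how many components no condition is needed.
\end{abstract}

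\maketitle

\section{Introduction}

This paper asks when the sign-indefinite form of a differential operator can be recovered from the self-adjoint operator that it defines. Fix $n,N,m\in\N$, put $s=m/2$, and write $\cH^\sigma=H^\sigma(\R^n;\C^N)$. The inner product $\langle\cdot,\cdot\rangle$ of $\cH^0$ is linear in the second argument. We consider the forms
\begin{equation}\label{form}
\fb[v,u]=\langle A^{1/2}v,HA^{1/2}u\rangle,\quad u,v\in\cH^s,\qquad A=(I-\Delta)^s,
\end{equation}
with $H$ bounded and self-adjoint, which are \emph{local}: $\fb[v,u]=0$ for test functions with disjoint supports. Every symmetric differential expression whose form is bounded on $\cH^s$ belongs to this class, however singular its coefficients are.

The form is called \emph{closed} if $H-\zeta A^{-1}$ has a bounded inverse for some $\zeta\in\C$. The First Representation Theorem then associates with it the self-adjoint operator $B=A^{1/2}HA^{1/2}$. The Second Representation Theorem is the formula
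\begin{equation}\label{second}
\fb[v,u]=\langle|B|^{1/2}v,\sign(B)|B|^{1/2}u\rangle,\quad u,v\in\cH^s,
\end{equation}
and it rests on the form-domain stability condition
\begin{equation}\label{stab}
\Dom(|B|^{1/2})=\cH^s.
\end{equation}
We prove the following two assertions about closed local forms (Theorems \ref{thm:main} and \ref{thm:auto}, respectively).

\medskip
{\it
\begin{itemize}
\item[(i)] Condition \eqref{stab} holds if and only if $\sup_{\tau\ge1}\|(H-\ii\tau A^{-1})^{-1}\|<\infty$. For $n>m$ it holds if and only if
\begin{equation}\label{moment}
\|u\|_{\cH^s}^2\le C\,\|u\|\,\big(\|Bu\|+\|u\|\big),\quad u\in\Dom(B).
\end{equation}
\item[(ii)] Condition \eqref{stab} always holds if $m=1$ and $n\ge2$, and also if $m=2$ and $n>2N$.
\end{itemize}}
\medskip

The abstract representation theorems go back to McIntosh \cite{Mc1}, \cite{Mc2}; see also Nenciu \cite{Nenciu}, who applied the first of them to Dirac operators. Grubi\v{s}i\'c, Kostrykin, Makarov, and Veseli\'c \cite{GKMV} gave short proofs, a simple nonlocal form for which stability fails, and several conditions equivalent to stability. Each of these conditions involves $|B|$ or $\sign(B)$, so that it is hard to test on an operator with rough coefficients.

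For sectorial forms, \eqref{stab} corresponds to Kato's square root problem. It was solved for elliptic operators and systems with bounded coefficients in \cite{AHLMT} and \cite{AHMT}. Various classes of unbounded coefficients and singular perturbations are treated in \cite{EH}, \cite{GHN}, and, recently, \cite{BR}. The differential operators in these works satisfy a G{\aa}rding inequality, which for a symmetric form means semi-boundedness.

The core of the present paper is a quadratic estimate for every local operator, symmetric or not, that obeys the natural resolvent bound along one ray (Theorem \ref{thm:quad}). Its proof uses resolvents to build test functions, as in \cite{AHLMT} and \cite{AHMT}, but involves no stopping time. Instead we minimize a quadratic functional depending on a parameter and extrapolate in the parameter. This device is adapted from the proof of the matrix weighted Carleson embedding theorem by Culiuc and Treil \cite{CT}. A local $Tb$ theorem for a restricted class of matrix weights is due to Ros\'en \cite{Rosen}.

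Assertion (ii) shows that the pseudo-Friedrichs extension of a Dirac operator has form domain $\cH^{1/2}$ for every potential for which it is defined (Example \ref{ex:Dirac}). As consequences of the quadratic estimate we obtain the analytic dependence of $\sign(B)$ on the coefficients in the norm of the form domain, and the solvability of evolution equations with time-dependent indefinite forms (Theorem \ref{thm:pert}).

Assertion (ii) is sharp in two respects (Theorem \ref{thm:sharp}). For even $m$ there is a counterexample for each triple $(m,n,N)$ that it does not cover. For $n\ge2$, the order one is the only order for which all $N$ are allowed. We do not determine all the admissible triples with odd $m$, and we do not decide whether \eqref{moment} suffices for $n\le m$.

In the language of Krein spaces, stability means that infinity is not a singular critical point \cite{FHS}. The closest precedents of assertion (i) known to us belong to this theory. Volkmer \cite{Volkmer} related the critical point of an indefinite Sturm--Liouville operator to an inequality of Hardy--Littlewood type and showed that it can be singular. Kostenko \cite{Kostenko} proved the equivalence of similarity to a self-adjoint operator, linear resolvent growth, and such an inequality when there is one turning point and the coefficients are even. These one-dimensional results concern weighted spaces and are not contained in ours.

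\section{A Quadratic Estimate for Local Operators}

For $0<t\le1$ put $\|u\|_{\sigma,t}=\|(t^{-2}-\Delta)^{\sigma/2}u\|$ and $\|u\|_\sigma=\|u\|_{\sigma,1}$. Let $q=\lfloor s\rfloor+1$, and let $\cP$ be the space of $\C^N$-valued polynomials of degree less than $q$. A bounded operator $\cB:\cH^s\to\cH^{-s}$ is called local if its form $\langle v,\cB u\rangle$ is local. Then $\supp\cB u\subset\supp u$, and $\cB$ extends to $\cH^s_{\rm loc}$.

\begin{hypothesis}\label{hyp:R}
Assume that for some $M$
\begin{itemize}
\item[(i)] $\cB:\cH^s\to\cH^{-s}$ is local and has norm at most $M$;
\item[(ii)] for $0<t\le1$ the operator $\cB-\ii t^{-m}$ is bijective, and its inverse $R_t$ satisfies $\|R_tf\|_{s,t}\le M\|f\|_{-s,t}$.
\end{itemize}
\end{hypothesis}

\begin{theorem}\label{thm:quad}
Assume Hypothesis \ref{hyp:R}. Then, with $C=C(n,N,m,M)$,
\begin{equation}\label{quad}
\int_1^\infty\|(\cB-\ii\tau)^{-1}f\|^2\,d\tau\le C\|f\|_{-s}^2,\quad f\in\cH^{-s}.
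\end{equation}
\end{theorem}

In this section the constants implicit in $\lesssim$ and $\approx$ depend only on $n,N,m,M$ and on fixed auxiliary functions.

\subsection{Scaling and localization}

For $a=(x,t)\in\R^n\times(0,1]$ set
\[
U_au=u(x+t\,\cdot),\qquad \cB_a=t^mU_a\cB U_a^{-1}.
\]
Since $\|U_au\|_{\sigma,r}=t^{\sigma-n/2}\|u\|_{\sigma,rt}$, each part of Hypothesis \ref{hyp:R} passes from $\cB$ to $\cB_a$ with the same $M$.

Let $\eta\in C_c^\infty$ and $\eta_l=\eta(\cdot/\ell-l)$ for $l\in\Z^n$, where $\ell\ge t$. For $|\sigma|\le s$,
\begin{equation}\label{loc}
\sum_l\|\eta_lu\|_{\sigma,t}^2\lesssim\|u\|_{\sigma,t}^2,\qquad
\Big\|\sum_l\eta_lf_l\Big\|_{\sigma,t}^2\lesssim\sum_l\|f_l\|_{\sigma,t}^2 .
\end{equation}
This follows from the Leibniz rule, interpolation, and duality. By a partition at scale $\ell$ we mean such a family with $\sum_l\eta_l=1$. We then write $\tilde\eta_l$ for a second such family with $\tilde\eta_l=1$ near $\supp\eta_l$.

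\begin{lemma}\label{lem:comm}
Assume Hypothesis \ref{hyp:R} (i). Let $g$ be a smooth scalar function with $|\partial^\alpha g|\le\delta t^{-|\alpha|}$ for $1\le|\alpha|\le q$, where $\delta\le1$. Then
\[
\|[\cB,g]u\|_{-s,t}+\|(e^g\cB e^{-g}-\cB)u\|_{-s,t}\lesssim\delta\|u\|_{s,t}.
\]
\end{lemma}

\begin{proof}
Take a partition at scale $t$ and put $g_l=\tilde\eta_l\,(g-g(tl))$. By locality, the action of the two operators on $\eta_lu$ does not change if $g$ is replaced by $g_l$, and the results are supported in $\supp\eta_l$. The multipliers $g_l$ and $e^{\pm g_l}-1$ have norm $\lesssim\delta$ with respect to $\|\cdot\|_{\pm s,t}$. Now sum over $l$ by \eqref{loc}.
\end{proof}

Let $\omega(x)=\prod_{i=1}^n2^{-\frac12(1+x_i^2)^{1/2}}$, and let $\cV^\sigma$ consist of all $u$ with $\omega^\gamma u\in\cH^\sigma$ for every $\gamma>0$. This space contains $\cP$ and is invariant under $U_a^{\pm1}$. Apply Lemma \ref{lem:comm} to $g=\gamma\log\omega$, $0<\gamma\le1$, with $\delta\lesssim t$. A Neumann series gives $t_0=t_0(n,N,m,M)$ such that $\omega^\gamma(\cB-\ii t^{-m})\omega^{-\gamma}$ is invertible for $t\le t_0$, with the bound $2M$. Thus $\cB-\ii t^{-m}$ maps $\cV^s$ bijectively onto $\cV^{-s}$, and the extended inverse satisfies the Combes--Thomas estimate
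\begin{equation}\label{CT}
\|\omega R_tf\|_{s,t}\le2M\|\omega f\|_{-s,t}\le2M\min\{\|\omega f\|_{-s},\,t^s\|\omega f\|\},\quad t\le t_0 .
\end{equation}

\subsection{A testing lemma}

Let $(a_k)_{k\ge0}$ be a Markov chain on a countable set, and let $\E_a$ denote expectation given $a_0=a$. For a family $F_a$ of nonnegative quadratic forms on a complex vector space $\cV$, put
\[
\widehat F_a[u]=\sum_{k\ge0}\E_aF_{a_k}[u]\in[0,\infty].
\]

\begin{lemma}\label{lem:test}
Let $\lambda_a,\kappa_a,\nu_a$ be nonnegative quadratic forms on $\cV$. Suppose that for every $a$
\begin{itemize}
\item[(i)] $\lambda_a$ has rank at most $d$, and $\nu_a$ vanishes on its kernel;
\item[(ii)] $\E_a\lambda_{a_1}\le\lambda_a+\kappa_a$;
\item[(iii)] for each $u$ there is $v$ with $\lambda_a[u-v]=0$ and $\widehat\nu_a[v]+\widehat\kappa_a[v]\le K\lambda_a[u]$.
\end{itemize}
Then $\widehat\nu_a\le C(d,K)\,(\lambda_a+\widehat\kappa_a)$.
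\end{lemma}

\begin{proof}
Put $c_a=\widehat\nu_a+\widehat\kappa_a$. The quotient $\cV/\ker\lambda_a$ with the norm $\lambda_a^{1/2}$ is a Hilbert space of dimension at most $d$, on which $\nu_a$ is well defined. On it, $\xi\mapsto\inf_{v\in\xi}c_a[v]$ is the quadratic form of an operator $G_a$, and $0\le G_a\le K$ by (iii).

Fix $u$ and denote its class in this quotient by $u_a$. For $z\ge2$ let
\[
\Phi_a=\inf_{v\in\cV}\big(\lambda_a[u-v]+z\,c_a[v]\big)\le\lambda_a[u].
\]
Minimizing first within each class, we see that the infimum may be restricted to the class $\xi_a(z)=(I+zG_a)^{-1}u_a$. If $c_a[v]<\infty$, then (ii) gives
\begin{align*}
\E_a\Phi_{a_1}&\le\lambda_a[u-v]+\kappa_a[u-v]+z\big(c_a[v]-\nu_a[v]-\kappa_a[v]\big)\\
&\le\lambda_a[u-v]+z\,c_a[v]+2\kappa_a[u]-z\nu_a[v].
\end{align*}
The infimum over $v\in\xi_a(z)$ yields $z\nu_a[\xi_a(z)]+\E_a\Phi_{a_1}\le\Phi_a+2\kappa_a[u]$. By iteration,
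\begin{equation}\label{zbound}
z\sum_{k\ge0}\E_a\nu_{a_k}[\xi_{a_k}(z)]\le\lambda_a[u]+2\widehat\kappa_a[u],\quad z\ge2 .
\end{equation}

By Cramer's rule, $\det(I+zG_a)\,\xi_a(z)$ is a polynomial in $z$ of degree less than $d$, equal to $u_a$ at $z=0$. The determinant lies between $1$ and $(1+zK)^d$. Lagrange interpolation at $z=2,\dots,d+1$ therefore gives
\[
\nu_a[u]\le C(d,K)\sum_{z=2}^{d+1}\nu_a[\xi_a(z)]
\]
for every $a$. Together with \eqref{zbound} this proves the claim.
\end{proof}

\subsection{Forms attached to random cubes}

Let $X$ be a random variable with density $2^{-\lfloor x\rfloor-1}$ on $(0,\infty)$. The integer parts of $X$ and $2X$ have the generating functions $1/(2-z)$ and $(1+z)/(4-2z^2)$. Their fractional parts are uniform and independent of the respective integer parts. The quotient of the second function by the first is $\frac12+z/(4-2z^2)$, again a probability generating function. Hence $2X$ is distributed as $X$ plus an independent integer.

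Let $Z\in\R^n$ have independent coordinates, each the difference of two independent copies of $X$. Its density satisfies $\rho\approx\omega^2$, and $2Z$ is distributed as $Z+Y$ with an independent $Y\in\Z^n$.

Our chain has the states $a=(x,t)$ with $t=2^{-k}$, $k\ge0$, and $x\in t\Z^n$. It moves from $(x,t)$ to $(x+\frac t2(Y+e),\frac t2)$, where $e$ is independent of $Y$ and uniform on $\{0,1\}^n$. We write $o=(0,1)$. To $a$ we attach the random cube
\[
Q_a=x+t\big(Z+(0,1)^n\big),
\]
with $Z$ independent of the chain. Given $a_0=a$, the cube $Q_{a_1}$ is distributed as a uniformly chosen dyadic child of $Q_a$. Let $\rho_a$ be the density of $x+tZ$. It follows that $\E_o\rho_{a_k}$ is an average of translates of $\rho$ by vectors in $[0,1]^n$. Therefore
\begin{equation}\label{avg}
\E_o\|\omega U_{a_k}g\|^2\approx\|\omega g\|^2\quad\text{uniformly in }k.
\end{equation}

All forms below are defined on $\cV=\cV^s$ and obey the scaling rule
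\begin{equation}\label{scale}
F_a[u]=t^{-m}F_o^{\cB_a}[U_au],\quad a=(x,t),
\end{equation}
where $F_o^{\cB_a}$ is $F_o$ built from $\cB_a$ in place of $\cB$. Then $\widehat F$ obeys the same rule. So inequalities between such forms need only be proved at $o$.

Let $\psi^e$, $e\in\{0,1\}^n$, be real tensor product Daubechies functions of class $C^q$, supported in $[0,L]^n$ with $L>1$. Here $\psi^0$ is the scaling function, and the wavelets $\psi^e$, $e\ne0$, annihilate $\cP$. Put $\psi^e_{j,y}=2^{jn/2}\psi^e(2^j(\cdot-y))$ and call $y+[0,2^{-j}L]^n$ its box. For $z\in\R^n$ let $\Psi_z$ be the orthonormal basis of all $\psi^e_{j,y}$ with $j\ge0$, $y\in z+2^{-j}\Z^n$, and $e\ne0$ unless $j=0$. For $|\sigma|\le s$ one has \cite{Meyer}
\begin{equation}\label{wav}
\|u\|_\sigma^2\approx\sum_{\Psi_z}4^{j\sigma}|\langle\psi^e_{j,y},u\rangle|^2 .
\end{equation}
Localizing to unit cubes by \eqref{loc}, and then averaging over $z\in[0,1]^n$, we get
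\begin{equation}\label{wwav}
\|\omega u\|_\sigma^2\approx\sum_{\Psi_z}\rho(y)4^{j\sigma}|\langle\psi^e_{j,y},u\rangle|^2\approx\sum_{j,e}4^{j\sigma}c^e_j(u),
\end{equation}
where $(j,e)$ ranges as in $\Psi_z$ and $c_j^e(u)=2^{jn}\int\rho(y)|\langle\psi^e_{j,y},u\rangle|^2dy$. For $y$ in a bounded set,
\begin{equation}\label{one}
\E|\langle\psi^e_{j,Z+y},u\rangle|^2\approx2^{-jn}c_j^e(u).
\end{equation}

The first family of forms is given by \eqref{scale} and
\[
\beta_o[u]=\inf_{p\in\cP}\|\omega(u-p)\|^2_{s-1/2}.
\]
It satisfies a version of Dorronsoro's inequality \cite{Dorr}.

\begin{lemma}\label{lem:beta}
$\widehat\beta_o[u]\lesssim\|\omega u\|_s^2$ for $u\in\cV$.
\end{lemma}

\begin{proof}
Let $u_j$ be the part of level $j$ in the expansion of $u$ in $\Psi_0$, and set $g_j=\max_{|\alpha|\le q}2^{-j|\alpha|}|\partial^\alpha u_j|$. By \eqref{wwav}, $\sum_j4^{js}\|\omega g_j\|^2\lesssim\|\omega u\|_s^2$.

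Let $a=(x,2^{-k})$. The measure $\omega^2dx$ is comparable to a product of two-sided exponential distributions, so it satisfies the Poincar\'e inequality \cite{BL}. Applying that inequality $q$ times, we obtain
\[
\inf_{p\in\cP}\|\omega(U_au_j-p)\|_q\lesssim\|\omega\nabla^qU_au_j\|\lesssim2^{(j-k)q}\|\omega U_ag_j\|,\quad j\le k.
\]
For $j>k$, interpolation between the orders $0$ and $q$ gives
\[
\|\omega U_au_j\|_{s-1/2}\lesssim2^{(j-k)(s-1/2)}\|\omega U_ag_j\|.
\]
Since $q-s\ge1/2$, in both cases $\beta_a[u_j]\lesssim2^{-|j-k|}4^{js}\|\omega U_ag_j\|^2$. Hence
\[
\beta_a[u]\lesssim\sum_j2^{-|j-k|/2}4^{js}\|\omega U_ag_j\|^2.
\]
Put $a=a_k$, use \eqref{avg}, and sum over $k$.
\end{proof}

The next lemma supplies a matrix weight on $\cP$ that controls $\cB$. It replaces all information on the coefficients.

\begin{lemma}\label{lem:Lambda}
There are nonnegative forms $\Lambda_a$ obeying \eqref{scale} such that
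\begin{itemize}
\item[(i)] $\|\omega\cB p\|_{-s}^2\lesssim\Lambda_o[p]$ for $p\in\cP$;
\item[(ii)] $\Lambda_o[u]\lesssim\|\omega u\|^2_{s-1/2}$ for $u\in\cV$;
\item[(iii)] $\E_o\Lambda_{a_1}\le\Lambda_o+C\beta_o$, with $C=C(n,N,m,M)$.
\end{itemize}
\end{lemma}

\begin{proof}
For a cube $Q=z+(0,2^{-k})^n$, $k\ge0$, set
\[
\fd_Q[u]=\sum_{j,y}\sum_{e\ne0}4^{js}|\langle\psi^e_{j,y},u\rangle|^2,\qquad
\ff_Q[u]=\sum_{j,y}4^{-js}|\langle\psi^0_{j,y},\cB u\rangle|^2 .
\]
The sums run over those $j$ and $y\in z+2^{-j}\Z^n$ for which the box lies in $Q$. By locality, both forms depend only on $u|_Q$. Let $\cW_Q$ be the closed subspace of $\cH^s$ spanned, with coefficients in $\C^N$, by the wavelets occurring in $\fd_Q$.

The scaling functions of level $j\ge1$ form an orthonormal basis of the span of the elements of $\Psi_z$ of level less than $j$. So \eqref{wav} gives
\begin{equation}\label{fbound}
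\ff_Q[u]\lesssim\|\cB u\|_{-s}^2\lesssim\|u\|_s^2 .
\end{equation}
Thus there is $c_0=c_0(n,N,m,M)$ with $2\ff_Q\le c_0\fd_Q$ on $\cW_Q$. Define
\[
\fs_Q[u]=\sup_{h\in\cW_Q}\big(\ff_Q[u+h]-c_0\fd_Q[u+h]\big),\qquad\Lambda_a=t^{-n}\,\E\,\fs_{Q_a}.
\]
As $\ff_Q-c_0\fd_Q$ is uniformly negative on $\cW_Q$, the supremum is a Schur complement, hence a quadratic form. The rule \eqref{scale} follows by a change of variables. Let $u^Q$ be obtained from $u$ by deleting the wavelet terms that occur in $\fd_Q$. Then
\begin{equation}\label{sandwich}
\ff_Q[u^Q]\le\fs_Q[u]\le2\ff_Q[u^Q].
\end{equation}
From now on $Q=Q_o$.

(i). We have $p^Q=p$. For $j\ge j_0$, with $j_0\ge1$ depending only on $L$, the cube $Q$ contains $\approx2^{jn}$ boxes of level $j$. By \eqref{one} and \eqref{sandwich},
\[
\Lambda_o[p]\gtrsim\sum_{j\ge j_0}4^{-js}c_j^0(\cB p).
\]
The two-scale relations give $c^e_j\lesssim c^0_{j+1}$ for all $j$ and $e$. Now \eqref{wwav} proves (i).

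(ii). On $Q$ the function $u^Q$ agrees with the sum $\tilde u$ of those terms of the expansion of $u$ in $\Psi_Z$ whose boxes meet $\partial Q$. At level $j$ there are $\lesssim2^{j(n-1)}$ such terms. By \eqref{sandwich}, \eqref{fbound}, \eqref{one}, and \eqref{wwav},
\[
\Lambda_o[u]\lesssim\E\|\tilde u\|_s^2\lesssim\sum_{j,e}4^{js}2^{-j}c^e_j(u)\approx\|\omega u\|^2_{s-1/2}.
\]

(iii). Let $Q'$ run over the children of $Q$, and put $\fd'=\fd_Q-\sum_{Q'}\fd_{Q'}$. This is the part of $\fd_Q$ coming from boxes that meet one of the $n$ bisecting hyperplanes. The count used in (ii) gives $\E\fd'[u]\lesssim\|\omega u\|^2_{s-1/2}$. Since $\fd'$ vanishes on $\cP$, it follows that $\E\fd'\lesssim\beta_o$.

Let $h_{Q'}\in\cW_{Q'}$ and $h=\sum h_{Q'}\in\cW_Q$. Then $h=h_{Q'}$ on $Q'$, and $\fd'[u+h]=\fd'[u]$ by orthogonality. Also $\sum\ff_{Q'}\le\ff_Q$. Therefore
\[
\sum_{Q'}(\ff_{Q'}-c_0\fd_{Q'})[u+h_{Q'}]\le(\ff_Q-c_0\fd_Q)[u+h]+c_0\fd'[u].
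\]
Thus $\sum\fs_{Q'}\le\fs_Q+c_0\fd'$. The expectation of the left side is $\E_o\Lambda_{a_1}$, which proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:quad}}

For $p\in\cP$ and $\epsilon\le t_0$ let $w_p=R_\epsilon\cB p$. By \eqref{CT} and Lemma \ref{lem:Lambda},
\begin{equation}\label{wp}
\|\omega w_p\|_{s,\epsilon}^2\lesssim\Lambda_o[p],\qquad
\Lambda_o[w_p]\lesssim\|\omega w_p\|^2_{s-1/2}\le\epsilon\|\omega w_p\|_{s,\epsilon}^2 ,
\end{equation}
with constants independent of $\epsilon$. Fix $\epsilon=\epsilon(n,N,m,M)$ so small that $\Lambda_o[w_p]\le\frac14\Lambda_o[p]$.

Define $\theta_a$ by \eqref{scale} and $\theta_o[u]=\|\omega R_\epsilon\cB u\|^2$. By \eqref{avg},
\begin{equation}\label{thetahat}
\widehat\theta_o[u]\approx\sum_{k\ge0}2^{km}\|\omega R_{\epsilon2^{-k}}\cB u\|^2 .
\end{equation}
From \eqref{CT}, the identity $R_\epsilon\cB=I+\ii\epsilon^{-m}R_\epsilon$, and \eqref{wp} we get
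\begin{equation}\label{theta}
\theta_o[u]\lesssim\|\omega u\|^2,\qquad\theta_o[p]\lesssim\Lambda_o[p],\qquad\widehat\theta_o[u]\lesssim\|\omega\cB u\|^2 .
\end{equation}

Let $\pi_au\in\cP$ be the $\Lambda_a$-orthogonal projection of $u$ onto $\cP$. It is unique up to a null vector of $\Lambda_a$. By \eqref{theta} the forms
\[
\lambda_a[u]=\Lambda_a[\pi_au],\qquad\nu_a[u]=\theta_a[\pi_au]
\]
are well defined and satisfy condition (i) of Lemma \ref{lem:test} with $d=\dim\cP$.

Let $p$ attain the infimum in $\beta_o[u]$. Lemma \ref{lem:Lambda} (ii) gives
\[
\Lambda_o[u-\pi_ou]+\Lambda_o[\pi_ou-p]=\Lambda_o[u-p]\lesssim\beta_o[u].
\]
This has two consequences. First, $\lambda_o\le\Lambda_o\le\lambda_o+C\beta_o$. So Lemma \ref{lem:Lambda} (iii) yields condition (ii) of Lemma \ref{lem:test}, with $\kappa_a$ a fixed multiple of $\beta_a$. Second, by \eqref{theta},
\[
\theta_o[u-\pi_ou]\le2\theta_o[u-p]+2\theta_o[p-\pi_ou]\lesssim\beta_o[u],
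\]
and hence
\begin{equation}\label{compare}
\theta_a\lesssim\nu_a+\beta_a,\qquad\nu_a\lesssim\theta_a+\beta_a .
\end{equation}

We check condition (iii). The map $p\mapsto\pi_ow_p$ has norm at most $1/2$ with respect to $\Lambda_o^{1/2}$. So for a given $u$ there is $p\in\cP$ with $\Lambda_o[p]\le4\lambda_o[u]$ such that $v=p-w_p$ satisfies $\lambda_o[u-v]=0$. We have $\cB v=-\ii\epsilon^{-m}w_p$ and $\widehat\beta_o[v]=\widehat\beta_o[w_p]$. By \eqref{compare}, \eqref{theta}, Lemma \ref{lem:beta}, and \eqref{wp},
\[
\widehat\nu_o[v]+\widehat\kappa_o[v]\lesssim\|\omega\cB v\|^2+\|\omega w_p\|_s^2\lesssim\lambda_o[u].
\]

Lemma \ref{lem:test} now applies. With \eqref{compare} and Lemma \ref{lem:beta} it gives $\widehat\theta_o[u]\lesssim\|\omega u\|_s^2$. Use this for all integer translates of $\cB$ and $u$, and sum by means of \eqref{loc} and \eqref{thetahat}. The result is
\[
\sum_{k\ge0}2^{km}\|R_{\epsilon2^{-k}}\cB u\|^2\lesssim\|u\|_s^2,\quad u\in\cH^s .
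\]
The resolvent identity shows that $\|R_rg\|\lesssim\|R_tg\|$ for $t/2\le r\le2t$. Hence \eqref{quad} holds with $\cB u$ on the left and $\|u\|_s^2$ on the right. Finally, write $f=\cB u-\ii u$ with $u=R_1f$, and note that $\|(\cB-\ii\tau)^{-1}u\|\le M\tau^{-1}\|u\|$. \qed

\begin{remark}
If $\cL$ is a coercive elliptic system in divergence form, then $\cB=-\ii\cL$ satisfies Hypothesis \ref{hyp:R} by the Lax--Milgram lemma. In this case \eqref{quad} is the inhomogeneous version of the square function estimate of \cite{AHLMT} and \cite{AHMT}. We have not used that estimate.
\end{remark}

\section{The Second Representation Theorem}

\begin{hypothesis}\label{hyp:form}
Assume that $\fb[v,u]=\langle v,\cB u\rangle$ is a bounded symmetric form on $\cH^s$ such that
\begin{itemize}
\item[(i)] $\fb$ is local;
\item[(ii)] $\cB-\zeta:\cH^s\to\cH^{-s}$ is bijective for some $\zeta\in\C$.
\end{itemize}
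\end{hypothesis}

These are exactly the closed local forms \eqref{form}, with $H=A^{-1/2}\cB A^{-1/2}$. The operator $B$ is the restriction of $\cB$ to $(\cB-\zeta)^{-1}\cH^0$, a dense subspace of $\cH^s$. It is self-adjoint, because it is symmetric and both $B-\zeta$ and $B-\bar\zeta$ are onto. For every $\zeta'$ in its resolvent set, $\cB-\zeta'$ has the inverse $(I+(\zeta'-\zeta)(B-\zeta')^{-1})(\cB-\zeta)^{-1}$. In particular $R_t$ is defined. From now on constants may depend on $\fb$.

\subsection{Form-domain stability criteria}

\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp:form}. The following are equivalent:
\begin{itemize}
\item[(i)] $\Dom(|B|^{1/2})=\cH^s$;
\item[(ii)] $(\cB-\ii\tau)^{-1}:\cH^{-s}\to\cH^s$ is bounded uniformly in $\tau\ge1$;
\item[(ii$'$)] $\cB$ satisfies Hypothesis \ref{hyp:R}.
\end{itemize}
They imply the representation \eqref{second} and
\begin{itemize}
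\item[(iii)] $\|u\|_s^2\le C\|u\|\,(\|Bu\|+\|u\|)$ for some $C$ and all $u\in\Dom(B)$.
\end{itemize}
If $n>m$, then (iii) is equivalent to the other conditions.
\end{theorem}

For the last statement we need an energy decay estimate. We prove it by Widman's hole-filling argument. Fix $\chi\in C_c^\infty$ with $\chi(x)=1$ for $|x|\le1$ and $\chi(x)=0$ for $|x|\ge2$. For $k\in\Z$ put $\chi_k=\chi(2^k(\cdot-x_0))$.

\begin{lemma}\label{lem:hole}
Assume Hypothesis \ref{hyp:form} and $n>m$. Then the multipliers $\chi_k$ are uniformly bounded on $\cH^{\pm s}$. Moreover, there is $\delta>0$ such that, uniformly in $x_0$,
\[
\|\chi_ky\|_s\lesssim2^{-\delta(k-j)}\big(\|y\|_s+2^{-js}\|(B-\ii)y\|\big),\quad k\ge j,\quad y\in\Dom(B).
\]
\end{lemma}

\begin{proof}
Let $\phi_k=\chi_k-\chi_{k+1}$. The functions $\chi_k$ and all finite sums $\sum\pm\phi_k$ satisfy $|\partial^\alpha g|\le C_\alpha|x-x_0|^{-|\alpha|}$. After a Fourier transform they act as Mikhlin multipliers on $L^2((1+|\xi|^2)^{\pm s}d\xi)$. These weights belong to $A_2$ because $2s<n$, so the multipliers are uniformly bounded \cite{KW}. Averaging over the signs gives
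\[
e_k:=\sum_{i\ge k}\|\phi_iy\|_s^2\lesssim\|y\|_s^2 .
\]
Since $\phi_i\chi_k=\phi_i$ for $i>k$, we also have $e_{k+2}\lesssim\|\chi_ky\|_s^2$.

The function $\sum_{i=k-2}^{k+1}\phi_i$ equals one near the annulus outside which $\chi_k$ is locally constant. By locality,
\[
(\cB-\ii)\chi_ky=\chi_k(B-\ii)y+[\cB,\chi_k]\sum_{i=k-2}^{k+1}\phi_iy .
\]
Hardy's inequality gives $\|\chi_kf\|_{-s}\lesssim2^{-ks}\|f\|$. As $\cB-\ii$ is invertible,
\begin{equation}\label{hole}
e_{k+2}\lesssim\|\chi_ky\|_s^2\lesssim4^{-ks}\|(B-\ii)y\|^2+e_{k-2}-e_{k+2}.
\end{equation}
Thus $e_{k+2}\le\vartheta e_{k-2}+4^{-ks}\|(B-\ii)y\|^2$ with some $\vartheta<1$. Iterate this from the index $j$ on and insert the result into \eqref{hole}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $T=(I+|B|)^{1/2}$. We have $\|u\|_{s,t}\approx\|u\|_s+t^{-s}\|u\|$, and $\|\cdot\|_{-s,t}$ is the dual norm. Also $\|R_t\|_{0\to0}\le t^m$. So (ii$'$) is equivalent to (ii) together with
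\begin{equation}\label{half}
\|R_t\|_{0\to s}+\|R_t\|_{-s\to0}\lesssim t^s .
\end{equation}

(i)$\Rightarrow$(ii), (iii). By the closed graph theorem $\|Tu\|\approx\|u\|_s$. Both claims follow from the spectral theorem. The two sides of \eqref{second} are continuous on $\cH^s$ and agree for $u\in\Dom(B)$, so they coincide.

(ii)$\Leftrightarrow$(ii$'$). If $f=(\cB\mp\ii t^{-m})u$, then by symmetry
\begin{equation}\label{imag}
t^{-m}\|u\|^2=|\mathrm{Im}\langle u,f\rangle|.
\end{equation}
Under (ii) the right side is $\lesssim\|f\|_{-s}^2$. This and duality give \eqref{half}.

(ii$'$)$\Rightarrow$(i). For $f\in\cH^0$ the left side of \eqref{quad} equals $\langle f,\Upsilon(B)f\rangle$, where
\[
\Upsilon(\lambda)=\frac{\arctan|\lambda|}{|\lambda|}\approx\frac1{1+|\lambda|}.
\]
Theorem \ref{thm:quad} thus gives $\|T^{-1}f\|\lesssim\|f\|_{-s}$. By duality $\Dom(T)\subset\cH^s$. Taking $f=(B-\ii)u$, we also find $\|Tu\|\lesssim\|u\|_s$ for $u\in\Dom(B)$. This set is dense in $\cH^s$ and $T$ is closed, so $\cH^s\subset\Dom(T)$.

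(iii)$\Rightarrow$(ii) for $n>m$. Applying (iii) to $u=(B\mp\ii t^{-m})^{-1}f$ and using duality, we obtain \eqref{half}. By \eqref{half} and the resolvent identity it suffices to bound $R_t$ for $t=2^{-J}$, $J\in\N$. Write
\[
R_tf=R_1f+\sum_{j=1}^Jy_j,\qquad y_j=\ii(2^{jm}-2^{(j-1)m})R_{2^{-j}}R_{2^{1-j}}f .
\]
By \eqref{half}, $\|y_j\|_s+2^{-js}\|(B-\ii)y_j\|\lesssim\|f\|_{-s}$. Let $K\in\N$ be large and multiply by $\chi_{J-K}$. By Lemma \ref{lem:hole} the terms with $j\le J-K$ are dominated by a geometric series, and at most $K+1$ terms remain. Together with \eqref{half} this gives
\begin{equation}\label{log}
\|\chi_{J-K}R_tf\|_{s,t}\lesssim K\|f\|_{-s,t},
\end{equation}
uniformly in $J$, $K$, and $x_0$.

Take a partition at a scale $\ell\approx2^Kt$ such that each $\eta_l$ is supported in a ball of radius $2^Kt$. Let $u=R_tf$. For a suitable $x_0$ depending on $l$,
\[
\eta_lu=\chi_{J-K}R_t\big(\eta_lf+[\cB,\eta_l]\tilde\eta_lu\big).
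\]
By \eqref{log}, \eqref{loc}, and Lemma \ref{lem:comm} with $\delta\lesssim2^{-K}$,
\[
\|u\|_{s,t}\lesssim K\|f\|_{-s,t}+K2^{-K}\|u\|_{s,t}.
\]
For a large $K$, independent of $J$, the last term can be absorbed. This proves (ii).
\end{proof}

\subsection{Applications to perturbation theory}

Let $\mathfrak L$ be the Banach space of bounded local operators from $\cH^s$ to $\cH^{-s}$. Let $\mathfrak S\subset\mathfrak L$ consist of those that satisfy Hypothesis \ref{hyp:form} and \eqref{stab}.

\begin{theorem}\label{thm:pert}
The set $\mathfrak S$ is open among the symmetric elements of $\mathfrak L$. Moreover:
\begin{itemize}
\item[(i)] Near each invertible $\cB\in\mathfrak S$, the operators $\sign(B):\cH^s\to\cH^s$ and $|B|:\cH^s\to\cH^{-s}$ depend real-analytically on $\cB$ in norm.
\item[(ii)] Let $\cB(\cdot)\in C^1([0,1];\mathfrak L)$ take values in $\mathfrak S$. For every $u_0\in\cH^s$ the problem $\ii u'(t)=\cB(t)u(t)$, $u(0)=u_0$, has a unique solution in $C([0,1];\cH^s)\cap C^1([0,1];\cH^{-s})$, and $\|u(t)\|=\|u_0\|$.
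\end{itemize}
\end{theorem}

\begin{proof}
Consider a small ball in $\mathfrak L$ around a point of $\mathfrak S$. For $\cB$ in this ball, a Neumann series shows that $\pm\cB$ and $\pm\cB^*$ satisfy Hypothesis \ref{hyp:R} with a common $M$. This proves openness. By Theorem \ref{thm:quad} and the Cauchy--Schwarz inequality,
\[
W(\cB)=\int_1^\infty(\cB-\ii\tau)^{-1}(\cB+\ii\tau)^{-1}d\tau:\ \cH^{-s}\to\cH^s
\]
converges weakly, and the truncated integrals are uniformly bounded on the ball. They are holomorphic in $\cB$, hence so is $W$. For symmetric $\cB$ we have $W(\cB)=\Upsilon(B)$.

(i). Near an invertible point the integral over $(0,1)$ is holomorphic as well. The two integrals add up to $\frac\pi2|B|^{-1}$. It remains to write $\sign(B)=|B|^{-1}\cB$ and $|B|=\cB\sign(B)$.

(ii). The norms $\langle f,W(\cB(t))f\rangle^{1/2}$ on $\cH^{-s}$ are uniformly equivalent to $\|f\|_{-s}$, and $W(\cB(t))$ is Lipschitz in $t$. In the norm with index $t$, the operator $-\ii\cB(t)$ with domain $\cH^s$ generates a unitary group. So these generators form a stable family in the sense of Kato. A stable $C^1$ family with constant domain has unique classical solutions for data in that domain \cite[Section 5.4, Theorems 4.3 and 4.8]{Pazy}. Symmetry gives $\frac d{dt}\|u(t)\|^2=0$.
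\end{proof}

\begin{remark}
Spectral projections of form perturbations were studied by Cuenin \cite{Cuenin} as operators in the underlying Hilbert space. Part (i) controls them in the form domain. Part (ii) is an indefinite counterpart of Kisy\'nski's theorem \cite{Kis} for semi-bounded forms.
\end{remark}

\section{Automatic Form-domain Stability}

We now describe cases in which closedness implies the resolvent bound.

\begin{theorem}\label{thm:auto}
Assume Hypothesis \ref{hyp:form}. Then \eqref{stab} and \eqref{second} hold in each of the following cases:
\begin{itemize}
\item[(i)] $m=1$ and $n\ge2$;
\item[(ii)] $n>m$ and $\cB=P+V$, where $P$ is a differential operator of order at most $m$ with constant coefficients and $V$ is multiplication by a matrix of distributions;
\item[(iii)] $m=2$ and $n>2N$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\cC$ run over the rescaled operators $(\cB-\ii)_a$. It suffices to prove that
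\begin{equation}\label{Garding}
\|u\|_s\lesssim\|\cC u\|_{-s}+\|u\|
\end{equation}
uniformly in $\cC$. Indeed, scaling back, we get $\|u\|_{s,t}\lesssim\|f\|_{-s,t}+t^{-s}\|u\|$ for $f=(\cB-\ii t^{-m})u$. By \eqref{imag}, $t^{-m}\|u\|^2\le\|u\|_{s,t}\|f\|_{-s,t}$. Hence condition (ii$'$) of Theorem \ref{thm:main} holds.

The invertibility of $\cB-\ii$ implies the scale-invariant inequality
\begin{equation}\label{hom}
\|(-\Delta)^{s/2}u\|\lesssim\|(-\Delta)^{-s/2}\cC u\| .
\end{equation}
In all three cases $n>2s$. So on distributions supported in a ball of fixed radius, the homogeneous and inhomogeneous norms of order $\pm s$ are equivalent.

(i), (ii). For fixed $g\in C_c^\infty$ we claim that $\|[\cC,g]u\|_{-s}\lesssim\|u\|_{s-1/2}$. In case (ii) the commutator is a differential operator of order at most $m-1$ with uniformly smooth coefficients, and the claim is clear. In case (i), Lemma \ref{lem:comm} gives
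\[
|\langle v,[\cC,g]u\rangle|\lesssim r\|v\|_{1/2,r}\|u\|_{1/2,r}
\]
for small $r$. The right side tends to $\|v\|\|u\|$ as $r\to0$, and the claim follows. For a partition at scale one, \eqref{loc} and \eqref{hom} now give
\[
\|u\|_s^2\lesssim\sum_l\|\cC\eta_lu\|_{-s}^2\lesssim\|\cC u\|_{-s}^2+\|u\|_{s-1/2}^2 .
\]
Interpolation yields \eqref{Garding}.

(iii). Suppose that \eqref{Garding} fails. Then there are $\cC_j$ and $u_j$, $j\ge2$, with $\|u_j\|_1=1$ and $\|\cC_ju_j\|_{-1}+\|u_j\|\le1/j$. With $\omega_l=\omega(\cdot-l)$,
\[
\sum_{l\in\Z^n}\Big(\|\omega_lu_j\|_1^2+j^2\|\omega_lu_j\|^2+j^2\|\omega_l\cC_ju_j\|_{-1}^2\Big)\le C\sum_{l\in\Z^n}\int_{l+[0,1]^n}|\nabla u_j|^2 .
\]
So the same inequality holds for a single $l$. Translate this $l$ to zero and normalize the integral to one. Then $u_j$ is bounded in $\cH^1_{\rm loc}$, $u_j\to0$ in $\cH^0_{\rm loc}$, and $\cC_ju_j\to0$ in $\cH^{-1}_{\rm loc}$. Along a subsequence, $|\nabla u_j|^2dx$ converges vaguely to a measure $\mu\ne0$. For $\eta\in C_c^\infty$ and fixed $r$ we have $\|\eta u_j\|_{1,r}\to\|\eta\|_{L^2(\mu)}$.

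Let $g,\eta\in C_c^\infty$. For small $r$, Lemma \ref{lem:comm} gives
\begin{equation}\label{limcomm}
\limsup_{j\to\infty}\|[\cC_j,g]\eta u_j\|_{-1,r}\lesssim r\big(\|\nabla g\|_\infty+r\|\nabla^2g\|_\infty\big)\|\eta\|_{L^2(\mu)} .
\end{equation}
Take $\eta=1$ near $\supp g$. Then \eqref{limcomm} says that the part of $\cC_j(gu_j)$ with frequencies above $1/r$ is asymptotically $O(r)$ in $\cH^{-1}$. These distributions are bounded in $\cH^{-1}$ and supported in $\supp g$, so they form a relatively compact set. Also $\limsup_j\|\cC_j(gu_j)\|_{-1}\lesssim\|g\|_{L^2(\mu)}$. By a diagonal argument we may assume that
\[
\cL g=\lim_{j\to\infty}\cC_j(gu_j)
\]
exists in $\cH^{-1}$ for every $g\in C_c^\infty$. The map $\cL$ is local, so it extends to $C^\infty$, and $\cL1=0$.

Now test \eqref{limcomm} with $v\in C_c^\infty(Q)$, where $Q$ is any cube and $\eta$ is a cutoff in $2Q$ equal to one near $Q$. Since $r\|v\|_{1,r}\to\|v\|$ as $r\to0$, we get
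\begin{equation}\label{L2}
\int_Q|\cL g|^2\lesssim\|\nabla g\|_\infty^2\,\mu(2Q).
\end{equation}
Put $\sigma_i=\cL x_i\in\cH^0_{\rm loc}$. Applying \eqref{L2} to cutoffs of affine functions that vanish at the centre of $Q$, we find $\int_Q|\sigma|^2\lesssim\mu(2Q)$. Next apply it, on each cube of a grid of mesh $h$, to a cutoff of the difference between $g$ and its first order Taylor polynomial. The gradient of this function is $O(h)$. Summing over the grid and letting $h\to0$, we conclude that $\cL g=\sum_i\sigma_i\partial_ig$. The bound on $\sigma$ and \eqref{hom} give
\begin{equation}\label{symbol}
\int|g|^2|\sigma|^2\lesssim\int|g|^2d\mu\lesssim\Big\|(-\Delta)^{-1/2}\sum_i\sigma_i\partial_ig\Big\|^2,\quad g\in C_c^\infty .
\end{equation}

As $\mu\ne0$, the function $\sigma$ has an $L^2$ Lebesgue point $x_0$ with $\sigma(x_0)\ne0$. The inequality between the outer terms of \eqref{symbol} is preserved when $\sigma$ is replaced by $\sigma(x_0+h\,\cdot)$. Letting $h\to0$, we see that it holds for the constant $\sigma(x_0)$. By Plancherel's theorem, $|\sum_i\xi_i\sigma_i(x_0)|\ge c|\xi|$ on $\R^n$ with $c>0$. But a real-linear map from $\R^n$ to $\C^N$ cannot be injective when $n>2N$. This contradiction proves \eqref{Garding}.
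\end{proof}

\begin{example}\label{ex:Dirac}
Let $n\ge2$ and let $D=\alpha_0-\ii\sum_{i=1}^n\alpha_i\partial_i$ be the free Dirac operator, where the $\alpha_i$ are anticommuting Hermitian involutions. Then $|D|=(I-\Delta)^{1/2}$. Let $V$ be a Hermitian matrix of distributions with
\[
|\langle u,Vu\rangle|\le b\langle u,|D|u\rangle+c\|u\|^2,\quad u\in C_c^\infty .
\]
If $b<1$, a Neumann series shows that $D+V-\ii\tau$ is bijective for large $\tau$. The operator $B$ is then the pseudo-Friedrichs extension of $D+V$. Theorem \ref{thm:auto} gives $\Dom(|B|^{1/2})=\cH^{1/2}$ and, in the sense of forms,
\[
C^{-1}|D|\le I+|B|\le C|D| .
\]
The same holds for arbitrary $b$ whenever $D+V-\zeta$ is bijective for some $\zeta$, as in Nenciu's construction \cite{Nenciu}. Theorem \ref{thm:pert} applies to all these operators.
\end{example}

\section{On the Sharpness of Theorem \ref{thm:auto}}

In the following examples a rapidly oscillating coefficient destroys the resolvent bound while leaving $H$ invertible.

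\begin{theorem}\label{thm:sharp}
In each of the following cases there is a local form \eqref{form}, with $H$ boundedly invertible, for which \eqref{stab} fails:
\begin{itemize}
\item[(i)] $m=2$ and $n\le2N$, or $m\ge4$ is even and $n,N$ are arbitrary;
\item[(ii)] $m\ge3$ is odd, $n\ge2$, and $N$ is twice the size of the matrices in Example \ref{ex:Dirac}.
\end{itemize}
\end{theorem}

\begin{proof}
(i). Here $A$ is a differential operator. We choose a subspace $\Gamma\subset\R^n$ and a bounded local map $\cT:\cH^s\to L^2(\Gamma)$ with $\cT A^{-1}\cT^*=I-G$, as follows. Write $u=(u^1,\dots,u^N)$.
\begin{itemize}
\item If $s$ is even, let $\Gamma=\R^n$ and $\cT u=(I-\Delta)^{s/2}u^1$. Then $G=0$.
\item If $s$ is odd and $n\le2N$, let $\Gamma=\R^n$ and
\[
\cT u=(I-\Delta)^{(s-1)/2}\sum_{j=1}^N(\partial_{2j-1}+\ii\partial_{2j})u^j,
\]
where $\partial_i=0$ for $i>n$. Then $G=(I-\Delta)^{-1}$.
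\item Otherwise $s\ge3$ is odd and $n\ge3$. Let $\Gamma=\R^{n-2}$ and $\cT u=c(I-\Delta_\Gamma)^{(s-1)/2}(u^1|_\Gamma)$. Since
\[
\int_{\R^2}(1+|\xi|^2+|\eta|^2)^{-s}d\eta=\frac{\pi}{s-1}(1+|\xi|^2)^{1-s},
\]
we have $G=0$ for a suitable $c>0$.
\end{itemize}
Take a cube $C_0\subset\Gamma$ so small that $\|1_{C_0}G1_{C_0}\|\le1/4$. For a measurable $E\subset C_0$ put
\[
\cB=A-2\cT^*1_E\cT .
\]
Then $H=I-2S^*S$ with $S=1_E\cT A^{-1/2}$. On $L^2(E)$ the operator $I-2SS^*=-I+2\cdot1_EG1_E$ is invertible, hence so is $H$.

Choose disjoint cubes $C_k\subset C_0$ and let $g_k=|C_k|^{-1/2}1_{C_k}$. Choose $t_k$ so small that $\|\cT^*g_k\|_{-s,t_k}\le1/k$. Let $E\cap C_k$ consist of alternate slabs of equal width, and put
\[
h_k=(1-2\cdot1_E)g_k,\qquad u_k=A^{-1}\cT^*h_k .
\]
For fixed $k$, the function $h_k$ tends weakly to zero as the slabs become thinner. Both $G$ and $\cT A^{-2}\cT^*$ are Fourier multipliers whose symbols vanish at infinity. So we can arrange that $\|Gh_k\|+t_k^{-s}\|u_k\|\le1/k$. Now
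\[
\|u_k\|_s^2=\langle h_k,(I-G)h_k\rangle\to1,\qquad\cB u_k=\cT^*(g_k+2\cdot1_EGh_k).
\]
Therefore $\|(\cB-\ii t_k^{-m})u_k\|_{-s,t_k}\to0$, and condition (ii$'$) of Theorem \ref{thm:main} fails.

(ii). Let $\Gamma=\R^{n-1}$, let $D_\Gamma=\alpha_0-\ii\sum_{i<n}\alpha_i\partial_i$, and put $\cT u=cD_\Gamma^{(m-1)/2}(u|_\Gamma)$. Integrating the symbol of $D^{-m}$ over $\xi_n$, we find $\cT D^{-m}\cT^*=J:=\sign(D_\Gamma)$ for a suitable $c>0$.

Take $C_k$ as before, and let $g_k$ be $|C_k|^{-1/2}1_{C_k}$ times a unit vector fixed by $\alpha_1$. Choose $t_k$ as before. Let $w=4e^{-\ii\gamma_kx_1}-1$ on $C_k$ and $w=3$ elsewhere, and define
\[
\cL=D^m+\cT^*w\cT,\qquad\cB=\begin{pmatrix}0&\cL^*\\ \cL&0\end{pmatrix}.
\]
Since $|w|\ge3$ and $J$ is unitary, $I+wJ$ is invertible. Hence so are $\cL$ and $\cB$.

Put $h_k=\frac14e^{\ii\gamma_kx_1}g_k$ and $u_k=D^{-m}\cT^*h_k$. Choose $\gamma_k>0$ so large that $\|(J-I)h_k\|+t_k^{-s}\|u_k\|\le1/k$. Then
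\[
\|u_k\|_s\gtrsim\|\cT u_k\|=\tfrac14,\qquad\cL u_k=\cT^*\big(g_k+w(J-I)h_k\big).
\]
The vectors $(u_k,0)$ show that condition (ii$'$) of Theorem \ref{thm:main} fails.
\end{proof}

In particular, for even $m$ the Second Representation Theorem holds for all closed local forms on $H^{m/2}(\R^n;\C^N)$ if and only if $m=2$ and $n>2N$.

\end{document}
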